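\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fp}{\mathfrak{p}}

\title{Classification of terminal ramification on smooth 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the terminal Brauer classes over $k[[x,y,z]]$ whose period is prime to $30$, and those whose ramification indices are all at least $36$. The ramification divisor is a type $A$ Kleinian singularity, a normal crossing, or a possibly degenerate cusp. For cusps, terminality is decided by a dual cyclic quotient singularity. Each of these terminal classes is a single symbol, and we construct in it a maximal order which is free over its centre.
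\end{abstract}

\maketitle

Throughout, $k$ is an algebraically closed field of characteristic zero and $R=k[[x,y,z]]$. We write $X=\Spec R$ and $K$ for its function field. By convention, $x^\infty=0$ and $1/\infty=0$.

\section{Introduction}

The minimal model program for orders on surfaces rests on a short list of terminal singularities \cite{CI05}. The program extends to higher dimensions \cite{11authors}, but in dimension three there has been no counterpart of Mori's list \cite{Mori}, even for a smooth centre. Toric terminal ramification data of odd prime index were classified in \cite[Proposition~5.4]{11authors}. Recently, Chan and Ingalls \cite{CI26} constructed terminal orders with toric ramification, with ramification on a Kleinian singularity, and from a Sklyanin algebra.

In this paper we carry out the classification for a smooth centre, away from small ramification indices. Let $\alpha\in\Br K$ have period $n>1$ and ramification divisor $D$. Our hypothesis is
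\begin{equation}\tag{$*$}
n\text{ is prime to }30,\text{ or every ramification index is at least }36.
\end{equation}
For prime period this says $n>5$, which is also the range in which terminal classes on arithmetic surfaces were classified in \cite{CI21}.

The new ramification divisors are the cusps and degenerate cusps
$$T_{p,q,r}\colon\ xyz+x^p+y^q+z^r=0,\qquad \tfrac1p+\tfrac1q+\tfrac1r<1,$$
where infinite exponents are allowed. Along the weighted blowups for which $xyz$ is the initial term, a class ramified on $T_{p,q,r}$ has the same ramification as a unique toric class $v_1(y,z)+v_2(z,x)+v_3(x,y)$, with $v_i\in\bZ/n$. Let $\Gamma$ be the group generated by $\operatorname{diag}(\zeta^{v_1},\zeta^{v_2},\zeta^{v_3})$, where $\zeta$ is a primitive $n$-th root of unity. Let $d_i$ be the order of the subgroup which moves only the $i$-th coordinate. We write $\bar\Gamma$ for the group induced by $\Gamma$ on $x^{d_1},y^{d_2},z^{d_3}$, that is, $\Gamma$ modulo reflections.

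\begin{theorem}\label{thm:main}
A class $\alpha$ satisfying $(*)$ is terminal if and only if, in suitable coordinates, one of the following holds.
\begin{enumerate}
\item $D$ is given by $xy=z^s$, where $2\le s\le\infty$.
\item $D=T_{p,q,r}$, the group $\Gamma$ has order $n$, and $\bar\Gamma$ is of type $\frac1{\bar n}(1,-1,c)$, where $r$ is finite if $\gcd(c,\bar n)>1$.
\end{enumerate}
\end{theorem}

Case~(2) extends, in dimension three, the strange duality of \cite[Section~4]{CI26} beyond toric classes. The associated log variety is never terminal in this case, so the criterion used in \cite{CI26} for the non-toric examples does not detect these classes.

If $n$ is prime or $D$ is irreducible, then all ramification indices equal $n$. In that situation we can write down all the terminal classes.

\begin{theorem}\label{thm:list}
Let $n>1$ be prime to $30$ or at least $36$. Put $g=xy-z^s$, where $1\le s\le\infty$. Up to the choice of coordinates and of $\zeta$, the non-zero terminal classes with all ramification indices equal to $n$ are exactly the following.
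\begin{enumerate}
\item $(g,x)_\zeta$, where $n\mid s$ or $s=\infty$.
\item $\bigl(g,(zg+F)/x^c\bigr)_\zeta$, where $\frac1p+\frac1q+\frac1{s+1}<1$ and
$$p\equiv c,\qquad q\equiv -c,\qquad sc\equiv0\pmod n.$$
A congruence is omitted if its exponent is infinite, and we require $\gcd(c,n)=1$ if $s=\infty$. Here $F=x^p+y^q$ if one of $p,q,s$ is infinite. Otherwise $F$ is the polynomial $F_1$ of Equation~\eqref{eq:F}, which represents $(x^{p/n}+y^{q/n})^n$ on the surface $g=0$.
\end{enumerate}
In case~(2) the ramification divisor is $T_{p,q,s+1}$.
\end{theorem}

For example, $T_{2,5,8}$ and $T_{3,4,8}$ carry terminal classes of period $7$. We next produce the orders themselves, mainly by gluing the deformed symbols of \cite[Section~5]{CI26}.

\begin{theorem}\label{thm:orders}
Every terminal class satisfying $(*)$ is represented by a symbol division algebra of degree $n$. This algebra contains a maximal order which is free over $R$.
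\end{theorem}

The main step towards Theorem~\ref{thm:main} is to control the singularities of $D$, and this step also applies globally.

\begin{theorem}\label{thm:global}
Let $D$ be the ramification divisor of a terminal order on a smooth $3$-fold $Z$, whose Brauer class satisfies $(*)$. Then $(Z,D)$ is log canonical. This conclusion fails for each of the periods $2$, $3$ and $5$.
\end{theorem}

We do not treat singular centres or classes violating $(*)$, and we do not list all the maximal orders in a given class.

Our method is to compute ramification along weighted blowups. It is a three-dimensional relative of the fan calculus of \cite{CI21}, and most of the weights come from Arnold's lists \cite{AGV}. Weighted blowups have also been used to desingularise Poisson 3-folds \cite{LMPZ}.

\section{Background on ramification and discrepancy}

For $a,b\in K^\times$, the symbol $(a,b)_\zeta$ is the $K$-algebra with generators $P,W$ and relations $P^n=a$, $W^n=b$, $WP=\zeta PW$. We denote its class by $(a,b)$ and write Brauer groups additively. Changing $\zeta$ multiplies this class by a unit of $\bZ/n$.

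A discrete valuation $\nu$ with residue field $\kappa$ has a residue map $\partial_\nu$ from the $n$-torsion of $\Br K$ to $\kappa^\times/\kappa^{\times n}$. As $-1$ is an $n$-th power,
$$\partial_\nu(a,b)=a^{\nu(b)}/b^{\nu(a)}.$$
The ramification index $e_\nu$ of $\alpha$ is the order of $\partial_\nu\alpha$. We use three standard facts.
\begin{itemize}
\item Every class killed by $n$ is a sum of symbols \cite{MeS}.
\item \emph{Reciprocity} \cite[Section~1]{Kato}. On an excellent regular local $k$-algebra $O$ of dimension two, $\sum_{\fp}\ord_{O/\fp}(\partial_\fp\alpha)\equiv0\pmod n$, where $\fp$ runs over the height one primes.
\item \emph{Purity} \cite{Ces}. A class unramified along all prime divisors of $X$ lies in $\Br R=0$. So the period is the least common multiple of the ramification indices.
\end{itemize}

\begin{lemma}\label{lem:smooth}
A class in $\Br K$ which is unramified outside a smooth surface is zero.
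\end{lemma}
\begin{proof}
By reciprocity, the divisor of its residue is divisible by $n$. A power series ring over $k$ is factorial and its units are $n$-th powers, so the residue is trivial. Now apply purity.
\end{proof}

Let $\Delta=\sum(1-1/e_{D_i})D_i$, where the $D_i$ are the components of $D$. We write $\delta(\nu)$ for the log discrepancy of $(X,\Delta)$ along a divisor $\nu$ over $X$.

\begin{definition}[\cite{CI05,11authors}]
The class $\alpha$, or any maximal order representing it, is \emph{terminal} if $e_\nu\delta(\nu)>1$ for every exceptional divisor $\nu$ over $X$.
\end{definition}

\begin{lemma}\label{lem:places}
If $(X,D)$ is log canonical, then it suffices to check this inequality at the exceptional log canonical places of $(X,D)$. At such a place, $\delta(\nu)=\nu(D-\Delta)$.
\end{lemma}
\begin{proof}
The number $\delta(\nu)$ is the sum of $\nu(D-\Delta)$ and the log discrepancy of $(X,D)$, which is a non-negative integer. The first summand is positive if $\nu$ is centred in $D$. If it is not centred in $D$, then $\delta(\nu)\ge2$.
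\end{proof}

\section{Ramification along weighted blowups}

A \emph{weight} is a non-zero vector $w\in\bZ_{\ge0}^3$. It is \emph{positive} if all its entries are. We put $|w|=w_1+w_2+w_3$, identify $w$ with its monomial valuation, and write $h_w\in\gr_wR$ for the initial form of $h$. Then $\delta(w)=|w|-w(\Delta)$. For multiples of a primitive weight we set $\partial_{mw}\alpha=(\partial_w\alpha)^m$.

The ring $\gr_wR$ is a polynomial ring over the power series ring in the variables of weight zero. Its field of fractions is purely transcendental over the residue field of $w$. We may therefore regard $\partial_w\alpha$ as a product of homogeneous primes of $\gr_wR$ with exponents in $\bZ/n$.

In the next two lemmas, $f\in R$ is non-zero, and $\alpha$ is killed by $n$ and unramified outside $f=0$.

\begin{lemma}\label{lem:factors}
We have $\partial_w\alpha=\prod h_i^{n_i}$, where the $h_i$ are the distinct prime factors of $f_w$ and $\sum n_iw(h_i)\equiv0\pmod n$. In particular, if $f_w$ has only one prime factor, then $e_w$ divides $w(f)$.
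\end{lemma}
\begin{proof}
The congruence holds because the residue has degree zero. Consider the extended Rees algebra $\mathcal R=R[t,x/t^{w_1},y/t^{w_2},z/t^{w_3}]$, for which $\mathcal R/(t)=\gr_wR$. The pullback of $\alpha$ to $K(t)$ has residue $\partial_w\alpha$ along $t=0$, as one checks on symbols. Any other ramification lies on $f/t^{w(f)}=0$. Let $h$ be a prime of $\gr_wR$ which does not divide $f_w$. Reciprocity at the corresponding height two prime of $\mathcal R$ shows that the exponent of $h$ is zero.
\end{proof}

Choose a monomial $u$ at a vertex of the Newton polyhedron of $f$, and let $\sigma$ be the three-dimensional cone $\{w\ge0\mid w(f)=w(u)\}$. If $w\in\sigma$ and $h\mid f_w$, then the initial form of $h$ for any interior weight of $\sigma$ is a scalar multiple of a monomial $\lm(h)$. This monomial does not depend on the interior weight. We extend $\lm$ multiplicatively.

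\begin{lemma}\label{lem:vector}
There is a unique $v=v(\alpha)\in(\bZ/n)^3$ such that, for every weight $w\in\sigma$, the exponent vector of $\lm(\partial_w\alpha)$ is the cross product $w\times v$. It is additive in $\alpha$.
\end{lemma}
\begin{proof}
Write $\alpha=\sum(a_i,b_i)$ with $a_i,b_i\in R$. Subdivide $\sigma$ into finitely many rational cones $\tau$, so that on the interior of each the initial forms of the $a_i,b_i$ are fixed monomials. Replacing $a_i,b_i$ by these monomials gives a class $v_1(y,z)+v_2(z,x)+v_3(x,y)$. The residue formula shows that its coefficient vector $v_\tau$ has the required property for $w\in\tau$.

Suppose $\tau,\tau'$ share a facet. Then $w\times(v_\tau-v_{\tau'})=0$ for the weights in this facet. They span a rank two direct summand of $\bZ^3$, so $v_\tau=v_{\tau'}$. The same observation gives uniqueness, and hence additivity.
\end{proof}

We also need the usual normal form for cusps, with some control on the coordinates. Put $f_{pqr}=xyz+x^p+y^q+z^r$. Its non-zero coefficients can be changed at will by scaling the variables and the equation.

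\begin{lemma}\label{lem:normal}
If $f_w=xyz$ for some positive weight $w$, then $f=0$ is a surface $T_{p,q,r}$ in suitable coordinates.

Suppose further that $p,q,r$ are finite, and let $\sigma$ be the cone of the vertex $xyz$ of $f_{pqr}$. If $w(f-f_{pqr})>|w|$ for all weights $w\in\sigma$, then there is an automorphism $\Phi$ of $R$ such that $\Phi(f)$ is a unit times $f_{pqr}$, and $\Phi(h)_w=h_w$ for all $h\in R$ and all weights $w\in\sigma$.
\end{lemma}
\begin{proof}
A term $yz\,m$ other than $xyz$ is removed by $x\mapsto x-m$, at the cost of terms of greater weight. The same applies to terms divisible by $xz$ or $xy$. In the limit we reach $xyz+u_1x^p+u_2y^q+u_3z^r$ with units $u_i$. The inequalities $pw_1,qw_2,rw_3>|w|$ give $\frac1p+\frac1q+\frac1r<1$. Hence we can remove the $u_i$ by multiplying the variables and the equation by products of their rational powers.

In the second situation, each substitution multiplies a variable by $1$ plus terms whose weight is positive for every $w\in\sigma-0$. This preserves both the hypothesis and the initial forms.
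\end{proof}

\section{Singularities of terminal ramification divisors}

Ramification indices can drop on completing a variety at a point. In this section we therefore allow a larger boundary. Let $D=\sum D_i$ be a reduced divisor $f=0$, and let $\alpha$ be a class of period $n\ge1$ which is unramified outside $D$. Let $\Delta=\sum(1-1/m_i)D_i$ with $m_i\ge e_{D_i}$. We call an exceptional divisor $\nu$ \emph{bad} if $e_\nu\delta(\nu)\le1$.

\begin{theorem}\label{thm:lc}
Assume that either
\begin{enumerate}
\item[(a)] $n$ is prime to $30$ and all $m_i\ge7$, or
\item[(b)] all $m_i\ge36$.
\end{enumerate}
Suppose that no divisor centred at the closed point is bad. Then $D$ is smooth, Kleinian, a normal crossing $xy=0$, a pinch point $x^2=y^2z$, or a surface $T_{p,q,r}$.
\end{theorem}
\begin{proof}
We repeatedly use the bound $\delta(w)\le|w|-\frac67w(f)$.

\emph{Step 1: the first blowup.} Taking $w=(1,1,1)$ shows that $f$ has multiplicity at most three. We claim that if $w$ is positive and primitive and $w(f)=|w|\in\{3,4,6\}$, then $f_w$ has at least two distinct prime factors. Otherwise $e_w$ divides $|w|$ by Lemma~\ref{lem:factors}. Under (a) this gives $e_w=1$ and $\delta(w)\le\frac67$. Under (b) it gives $e_w\delta(w)\le|w|^2/36$. In both cases $w$ is bad.

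Suppose $f$ has multiplicity two, and write $f=x^2+h(y,z)$. If $h$ has multiplicity at most three, the standard reduction \cite[4.25]{KM} shows that $D$ is Kleinian, a normal crossing or a pinch point, or else that
$$f_{(3,2,1)}=x^2+y^3+ayz^4+bz^6$$
in suitable coordinates. This form is irreducible, so the claim excludes it.

In the remaining cases we apply the claim to $w_0=(2,1,1)$ for a double point and to $w_0=(1,1,1)$ for a triple point. If $f_{w_0}$ can be written as $x(yz+x)$, $x(yz+x^2)$ or $xyz$, then we slightly increase the weight of $x$ and apply Lemma~\ref{lem:normal}. The other possibilities for $f_{w_0}$ are
\begin{equation}\label{eq:four}
x(y^2+x),\qquad x(y^2+xz),\qquad x(y^2+x^2),\qquad xy^2.
\end{equation}
We must exclude all four. In the first case, $w=(10,5,4)$ has $w(f)=20$. In the others, $w=(6,5,4)$ has $w(f)=16$. Under (b) these weights have $\delta(w)<0$. From now on we assume (a).

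\emph{Step 2: cubics in two variables.} Suppose that $7|w|=6w(f)+1$, and that every factor of $f$ of multiplicity at least two has weight at least $3$. Then $w$ is bad. This is clear if $n\mid7$, since $\delta(w)\le\frac17$. Otherwise $7\alpha\ne0$, and its ramification divisor has multiplicity at least two by Lemma~\ref{lem:smooth}. The components of that divisor have $m_i\ge11$, so
$$\delta(w)\le\tfrac17-3\left(\tfrac17-\tfrac1{11}\right)<0.$$
With $w=(2,3,2)$, this excludes the last case of \eqref{eq:four}.

Consider the third case, where the cubic term is a squarefree form $\phi(x,y)$. If $z^4$ occurs in $f$, then $w=(4,4,3)$ has $f_w$ irreducible of degree $12$. Thus $e_w=1$ and $\delta(w)\le\frac57$, so $w$ is bad. Hence for $w=(3,3,2)$ we have $f_w=\phi+l(x,y)z^3$ with $l$ linear, and $\delta(w)\le\frac27$. If $l=0$, then $(5,5,3)$ is bad by the previous paragraph. If $l\ne0$ does not divide $\phi$, then $f_w$ is irreducible of degree $9$, and $w$ is bad. We may therefore assume that $f_w=x(y^2+x^2+z^3)$. In this case we redefine $w_0$ to be $(3,3,2)$.

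\emph{Step 3: the vector of $\alpha$.} In each of the three remaining cases, $f_{w_0}$ is the product of $x$ and a second prime, and both have weight prime to $n$. Since $\delta(w_0)<1$, the class ramifies along $w_0$. By Lemma~\ref{lem:factors}, the exponent of $x$ in $\partial_{w_0}\alpha$ is non-zero.

Choose a weight near the ray of $w_0$ for which the initial form of $f$ is $xy^2$. By induction on this weight, substitutions for $x$ and $y$ remove all other terms divisible by $y^2$ or $xy$. They do not change $f_{w_0}$ or $\partial_{w_0}\alpha$. Thus
$$f=xy^2+x^2U(x,z)+xA(z)+yB(z)+C(z).$$
Apply Lemma~\ref{lem:vector} to the vertex $xy^2$ and its cone $\sigma$. The variable $z$ never occurs in $\lm(\partial_w\alpha)$, so $v=(0,0,\lambda)$ and
\begin{equation}\label{eq:lambda}
\lm(\partial_w\alpha)=(x^{w_2}y^{-w_1})^\lambda\qquad\text{for }w\in\sigma.
\end{equation}
Taking $w=w_0$ shows that $\lambda\ne0$. Let $e$ be its order. It divides $n$, so it is prime to $30$ and $e\ge7$.

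Suppose $w\in\sigma$ is positive and $f_w$ is irreducible. Then $D$ is irreducible, so its ramification index is $n$. Also $\partial_w\alpha$ is a power of $f_w$. Comparing with \eqref{eq:lambda} gives
\begin{equation}\label{eq:irred}
\partial_w\alpha=f_w^{\lambda w_2},\qquad e\mid w(f),\qquad \delta(w)\le|w|-(1-\tfrac1e)w(f).
\end{equation}

\emph{Step 4: the next terms.} For the first two cases of \eqref{eq:four} we use the following table.
$$
\begin{array}{c|c|c||c|c|c}
\multicolumn{3}{c||}{f_{w_0}=x(y^2+x)}&\multicolumn{3}{c}{f_{w_0}=x(y^2+xz)}\\
w&w(f)&\text{monomials}&w&w(f)&\text{monomials}\\ \hline
(10,5,4)&20&z^5&(6,5,4)&16&z^4\\
(8,4,3)&16&yz^4&(5,4,3)&13&yz^3\\
(6,3,2)&12&z^6,\ xz^3&(4,3,2)&10&z^5,\ xz^3\\
(10,5,3)&20&yz^5&(7,5,3)&17&yz^4\\
(14,7,4)&28&z^7&(10,7,4)&24&z^6
\end{array}
$$
Suppose no monomial from an earlier row occurs in $f$. Then $w\in\sigma$, the value $w(f)$ is as shown, and $f_w-f_{w_0}$ is a combination of the monomials in the row of $w$. If the listed monomial prime to $x$ occurs, then $f_w$ is irreducible: as a quadratic in $y$, it is primitive and its discriminant is not a square.

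By \eqref{eq:irred}, this can only happen if $(w(f),e)$ is $(13,13)$, $(17,17)$ or $(28,7)$. In the first two cases $\delta(w)\le0$. In the third, $\lambda w_2=0$, so $e_w=1$, and $\delta(w)\le1$. Thus $w$ is bad in each case.

If no monomial in the table occurs, then on the left $(4,2,1)$ is bad by Step~2, and on the right $\delta(3,2,1)\le0$. We conclude that $xz^3$ occurs in $f$, and that no other monomial of the first three rows does.

In all three cases we may now multiply $z$ by a unit to obtain
$$f=xG+h(y,z),\qquad G=y^2-z^3+xU,\qquad h=yB+C.$$
Let $w^*$ be $(6,3,2)$, $(4,3,2)$ or $(3,3,2)$ respectively. Then $w^*(f)=|w^*|+1$, the form $G_{w^*}$ is irreducible, and $m:=w^*(h)>w^*(f)$.

We claim that $m\ge2e$ and that all $m_i\ge e$. If $m$ is finite, take $w=(m-6,3,2)$. Then $f_w$ is $x(y^2-z^3)$ plus one term of $h$, so it is irreducible. Hence $D$ is irreducible with ramification index $n$, and $e\mid m$. The inequality $\delta(w^*)>0$ gives $e<w^*(f)<m$, so $m\ge2e$. If $m=\infty$, then $f=xG$. The ramification index along $x=0$ is at least $e$, by \eqref{eq:lambda} for $w=(1,0,0)$. Along $G=0$ it is $n$, by Lemma~\ref{lem:smooth}.

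\emph{Step 5: a bad divisor.} Consider the toric chart with coordinates $y/z$, $x/z^3$ and $(y^2/z^3)^{\pm1}$, and its point $(0,0,1)$. The functions
$$t=y/z,\qquad x_1=x/z^3,\qquad y_1=G/z^3$$
are local coordinates there. Up to units we have $z=t^2$, $y=t^3$ and
$$f=t^{12}(x_1y_1+ut^{m-12}),$$
where $u$ is a unit. Let $\nu$ give $t,x_1,y_1$ the weights $1,e-6,e-6$. The divisor $t=0$ is the weight $(6,3,2)$, which has log discrepancy $11$ over $X$. Since $\nu(f)=2e$, we get
$$\delta(\nu)\le11+2(e-6)-2(e-1)=1.$$
It remains to show that $\alpha$ is unramified along $\nu$.

Put $\beta=\frac\lambda2(x,G)$, which makes sense as $n$ is odd. For $w=(7,3,2)$ and $w=(13,6,4)$, the prime factors of $(xGf)_w$ are $x$ and $y^2-z^3$, because $m\ge14$. By Lemma~\ref{lem:factors} and \eqref{eq:lambda}, the class $\alpha-\beta$ is unramified along both weights. In the new coordinates these weights are $(1,1,0)$ and $(2,1,0)$, which span a rank two direct summand of $\bZ^3$.

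Now apply Lemma~\ref{lem:vector} to $k[[t,x_1,y_1]]$ and $xGf$, using the cone on which $x_1y_1$ is a term of least weight in $x_1y_1+ut^{m-12}$. This cone contains the two weights above and also $\nu$. Hence $\alpha$ and $\beta$ have the same vector. As $\nu(x)=\nu(G)=e$, the class $\beta$ is unramified along $\nu$, so $\lm(\partial_\nu\alpha)$ is trivial. The prime factors of $f_\nu$ have leading monomials $t,x_1,y_1$ or $t,x_1y_1$. These are independent modulo $n$-th powers, so $\partial_\nu\alpha$ is trivial and $\nu$ is bad.
\end{proof}

\section{Brauer classes ramified on cusps}\label{sec:cusps}

Let $f=f_{pqr}$ and $D=T_{p,q,r}$, and let $\sigma$ be the cone of the vertex $xyz$. It is cut out in the positive octant by one inequality for each finite exponent:
$$pw_1\ge|w|,\qquad qw_2\ge|w|,\qquad rw_3\ge|w|.$$
We call the corresponding facets \emph{walls}. No weight lies on three walls, and no wall contains a standard basis vector $\be_i$.

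Outside the walls, $f_w$ fails to be a monomial only on the cones dual to the edges joining two pure powers. The cone for $x^p,y^q$ is spanned by $\be_3$ and the primitive weight $w$ common to their two walls. It is regular, since $w_3=(p-1)w_1-w_2$.

Choose a regular subdivision of the normal fan of $f$ which leaves these regular cones intact. Let $Y\to X$ be the resulting modification, with toric divisors $E_w$. Let $D^\circ$ be the strict transform of the component of $D$ which is not a coordinate plane, if there is one. The exponents of $f$ are affinely independent, so every $f_w$ defines a smooth or empty subscheme of the torus. Hence $D^\circ+\sum E_w$ has simple normal crossings.

The log discrepancy of $(X,D)$ along $E_w$ is $|w|-w(f)\ge0$, so $(X,D)$ is log canonical. Its log canonical places are the monomial valuations along the strata of $D^\circ+\sum_{w\in\sigma}E_w$.

For a ray $w$ in a wall, put $C_w=D^\circ\cap E_w$. Up to symmetry, its equation is $yz+x^{p-1}$ or $xyz+x^p+y^q$. So it is irreducible, and it is a smooth rational curve if $w$ is positive. Two adjacent rays in a wall give curves meeting at a single point, which we call a \emph{node}. The closed fibre of $D^\circ$ is thus a cycle of smooth rational curves if $p,q,r$ are all finite. Otherwise it is a chain of such curves, a point, or empty.

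Let $\alpha$ be killed by $n$ and unramified outside $D$, and put $v=v(\alpha)$.

\begin{proposition}\label{prop:residues}
\begin{enumerate}
\item For a weight $w\in\sigma$, the order of $\partial_w\alpha$ is the order of $w\times v$.
\item If $p$ is finite then $pv_1=|v|$, and similarly for $q$ and $r$.
\item Let $\nu$ be an exceptional log canonical place and $w=(\nu(x),\nu(y),\nu(z))$. Then $w$ lies in $\sigma$, is not on a coordinate axis, and satisfies $e_\nu(w\times v)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The leading monomials of the prime factors of $f_w$ are non-constant with product $xyz$. They are therefore independent modulo $n$-th powers, which proves (1).

In the interior of the wall of $x^p$ we have $f_w=x(yz+x^{p-1})$, so the last two entries of $w\times v$ agree. Their difference is $w_1(pv_1-|v|)$. The weights in question generate a lattice containing $(1,p-1,0)$, so (2) follows.

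For toric $\nu$, part (3) follows from (1). Otherwise $w$ is a non-zero point of a wall, say that of $x^p$. Then $\nu$ is monomial with respect to $D^\circ,E_{w'},E_{w''}$ at a node, where $w',w''$ lie in this wall. Put
$$\omega=(y^{v_1}x^{-v_2},f)+|v|\,(x,y).$$
Replacing $f$ by $xyz$ shows that $v(\omega)=v$. On the wall, the prime factors of the initial form of $xyf$ are $x$, $y$, and one more with leading monomial $yz$ or $xyz$. These leading monomials are independent, so $\alpha-\omega$ is unramified along $E_{w'}$ and $E_{w''}$. By Lemma~\ref{lem:smooth}, we have $\alpha=\omega$ after completing $Y$ at the node.

The local equation of $D^\circ$ occurs in $\partial_\nu\omega$ with exponent $w_1v_2-w_2v_1$. Hence $e_\nu$ kills this element of $\bZ/n$. Finally, $w_3=(p-1)w_1-w_2$ and $v_3=(p-1)v_1-v_2$, so every entry of $w\times v$ is a multiple of $w_1v_2-w_2v_1$.
\end{proof}

\begin{corollary}\label{cor:criterion}
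Suppose $D$ is the ramification divisor of $\alpha$. Then $\alpha$ is terminal if and only if $\delta(w)>1$ for every weight $w\in\sigma$ off the coordinate axes with $w\times v=0$.
\end{corollary}
\begin{proof}
Necessity follows from part (1). For $\nu$ and $w$ as in part (3), we have $e_\nu\delta(\nu)=e_\nu\nu(D-\Delta)\ge\delta(e_\nu w)$. Sufficiency now follows from Lemma~\ref{lem:places}.
\end{proof}

\begin{proposition}\label{prop:kernel}
On the classes killed by $n$ and unramified outside $D$, the map $\alpha\mapsto v(\alpha)$ has kernel of order at most $n$. It is injective if some exponent is infinite.
\end{proposition}
\begin{proof}
If $v=0$, then $\alpha$ is unramified along every weight in $\sigma$. This covers the coordinate planes contained in $D$, so by purity $\alpha$ is determined by its residue along $D^\circ$. A toric divisor which meets $D^\circ$ either comes from a wall or is a coordinate plane not contained in $D$. None of these is ramified.

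By reciprocity and purity of the branch locus, the residue lies in $H^1(D^\circ,\mu_n)$. By proper base change, this group is that of the closed fibre. It has order $n$ for a cycle of rational curves and is trivial in the other cases.
\end{proof}

\section{Strange duality for cusps}

We recall the terminal lemma \cite{White,MoS}. Let $a_1,a_2,a_3$ be independent points of a rank three lattice $N$, and suppose that the tetrahedron on $0,a_1,a_2,a_3$ contains no other lattice point. Then $N/\sum\bZ a_i$ is cyclic, say of order $m$. It is generated by a point $(\lambda a_1+\mu a_2+a_3)/m$, where $\lambda,\mu$ are units modulo $m$ and two of $\lambda,\mu,1$ sum to zero modulo $m$.

The following variant can also be extracted from the classification in \cite{II}.

\begin{lemma}\label{lem:lattice}
Let $N\supseteq\bZ^3$ be a lattice with $N/\bZ^3$ cyclic of order $\bar n$. Suppose that every non-zero point of $N$ in the tetrahedron on $0,\be_1,\be_2,\be_3$ lies on an edge $[\be_i,\be_j]$. Then, after permuting coordinates, $N=\bZ^3+\bZ\frac1{\bar n}(1,-1,c)$ for some $c$.
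\end{lemma}
\begin{proof}
By the terminal lemma, we may assume that the lattice points on $[\be_1,\be_2]$ are $a_0=\be_1,a_1,\dots,a_t$ with $t\ge2$. Suppose a second edge, say $[\be_1,\be_3]$, is divided into $t'\ge2$ parts. Then $(1-\frac1t-\frac1{t'},\frac1t,\frac1{t'})\in N$. This forces $t=t'=2$, and then $N/\bZ^3$ is not cyclic. So no second edge is divided.

The terminal lemma therefore applies to $a_0,a_1,\be_3$ and to $a_1,a_2,\be_3$, which span the same sublattice. We have
$$\lambda a_0+\mu a_1+\be_3=(2\lambda+\mu)a_1-\lambda a_2+\be_3.$$
We claim that $\lambda+\mu\equiv0\pmod m$. If not, the first triple gives $\lambda\equiv-1$ or $\mu\equiv-1$, and the second gives $\lambda\equiv1$ or $2\lambda+\mu\equiv-1$. Each of the four combinations implies $\lambda+\mu\equiv0$ or $m\le2$, and the claim is clear if $m\le2$.

Thus the sum of the first two coordinates is integral on $N$, so $N/\bZ^3$ has a generator $\frac1{\bar n}(a,-a,b)$. Since $\be_3$ is primitive in $N$, the integer $a$ is prime to $\bar n$.
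\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We go through the divisors allowed by Theorem~\ref{thm:lc}, noting that $n\ge7$. Lemma~\ref{lem:smooth} excludes the smooth one.

Suppose $D$ is Kleinian, with residue $\chi$. By reciprocity, $\frac1n\dv\chi$ is a divisor, and its class has order $n$. The class groups in types $D$ and $E$ have order at most four. So $D$ is $xy=z^s$ with $n\mid s$, and $\chi$ is a power of $x$. Hence $\alpha$ is a multiple of $(xy-z^s,x)$. It is terminal by Lemma~\ref{lem:places}, since $(X,D)$ is canonical; this is the argument of \cite[Section~6]{CI26}.

If $D$ is $xy=0$, then reciprocity shows that $\alpha$ is a multiple of $(x,y)$. The exceptional log canonical places are the primitive weights $(w_1,w_2,0)$ with $w_1w_2\ne0$. They have $e_w\delta(w)=w_1+w_2$, so $\alpha$ is terminal.

The pinch point has normalisation $k[[y,\sqrt z\,]]$. Reciprocity away from the $z$-axis gives $\chi=y^j$, and along the $z$-axis it gives $2j=0$. So this case does not occur.

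Now let $D=T_{p,q,r}$. Put $n'=|\Gamma|$, which is the order of $v$, and $N=\bZ^3+\bZ\frac vn$. An integer vector $w$ satisfies $w\times v=0$ exactly when $w\in n'N$. By Proposition~\ref{prop:residues}(2), for $u\in N$ and each finite exponent we have
\begin{equation}\label{eq:integral}
pu_1-|u|\in\bZ,\qquad qu_2-|u|\in\bZ,\qquad ru_3-|u|\in\bZ.
\end{equation}

We first compute $\Delta$. If $d_1>1$, then \eqref{eq:integral} for $u=\be_1/d_1$ forces $q=r=\infty$, so the plane $x=0$ lies in $D$. Whenever this plane lies in $D$, we have $n'=n$ by Proposition~\ref{prop:kernel}, and its ramification index is $n/d_1$ by Proposition~\ref{prop:residues}(1). A component which is not a coordinate plane has index $n$, by Lemma~\ref{lem:smooth}. Hence $\delta(w)=\frac1n\sum d_iw_i$ on $\sigma$. By Corollary~\ref{cor:criterion}, the class is terminal if and only if
\begin{equation}\label{eq:age}
\sum d_iu_i>n/n'\quad\text{for all }u\in N\cap\sigma\text{ off the axes}.
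\end{equation}

Consider first the condition \eqref{eq:age} with $1$ in place of $n/n'$. Let $u\in N$ be a non-negative vector off the axes with $\sum d_iu_i\le1$, and suppose $p$ is finite. If $u_1>0$, then $pu_1\ge|u|$ by \eqref{eq:integral}. If $u_1=0$, then $u\notin\sigma$, and \eqref{eq:integral} gives $\sum d_iu_i=|u|=1$. The same holds for $q$ and $r$.

Let $\bar N=\{(d_1u_1,d_2u_2,d_3u_3)\mid u\in N\}$, so that $\bar N/\bZ^3=\bar\Gamma$. The condition thus says the following: every point of $\bar N$ in the standard tetrahedron, other than a vertex, lies on an edge $[\be_i,\be_j]$ for which the third variable has finite exponent. By Lemma~\ref{lem:lattice}, this forces $\bar\Gamma=\frac1{\bar n}(1,-1,c)$ after permuting coordinates. For such a group, the only possible extra points lie on $[\be_1,\be_2]$, and they exist exactly when $\gcd(c,\bar n)>1$. This proves the theorem when $n'=n$.

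It remains to show that \eqref{eq:age} fails if $n'<n$. In this case $p,q,r$ are finite and all $d_i=1$. The cone $\sigma$ contains a permutation of $(1,1,1)$, $(2,1,1)$ or $(3,2,1)$, so \eqref{eq:age} implies $n/n'\le5$. By $(*)$ we then have $n\ge36$, so $n'\ge8$. By the above, $\Gamma=\frac1{n'}(1,-1,c)$. Hence $n'\mid p+q$, and by symmetry we may assume $q\ge n'/2$.

Let $j=\lfloor n'/2\rfloor+1$ and choose $u=(j/n',1-j/n',u_3)\in N$ with $0<u_3\le1$. Then $|u|\le2$. We have $pu_1>1$, and $qu_2>1$ since $n'-j\ge3$. Also $ru_3>1$, since $(r-1)u_3$ is a positive integer. By \eqref{eq:integral} we get $u\in\sigma$, which contradicts \eqref{eq:age}.
\end{proof}

\section{Symbols with cusp ramification}\label{sec:symbols}

In this section we prove Theorem~\ref{thm:list}. Its first case was settled in the proof above. In the cusp case, all ramification indices equal $n$ exactly when $\Gamma$ has no reflections. After changing $\zeta$, we must therefore find all classes with $v=(1,-1,c)$. With $s=r-1$, Proposition~\ref{prop:residues}(2) gives the congruences in the theorem.

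Assume these congruences, and scale the equation to
$$f=zg+x^p+y^q,\qquad g=xy-z^s.$$
If $p,q,s$ are finite, put $\kappa=(p+q)/n$ and $\theta=z^{sq/n}/x^\kappa$. For $\varepsilon\in\mu_n$ define
\begin{equation}\label{eq:F}
F_\varepsilon=x^p+y^q+\sum_{i=1}^{n-1}\binom ni\varepsilon^iM_i,\qquad
M_i=\begin{cases}x^{p-i\kappa}z^{isq/n}&\text{if }i\kappa\le p,\\ y^{i\kappa-p}z^{(n-i)sp/n}&\text{if }i\kappa>p.\end{cases}
\end{equation}
On the surface $g=0$ we have $M_i=x^p\theta^i$ and $y^q=x^p\theta^n$. So on that surface
\begin{equation}\label{eq:power}
F_\varepsilon=x^p(1+\varepsilon\theta)^n.
\end{equation}
If some exponent is infinite, put $F_\varepsilon=x^p+y^q$. In all cases let
$$f_\varepsilon=zg+F_\varepsilon,\qquad\alpha_\varepsilon=(g,f_\varepsilon/x^c).$$

\begin{lemma}\label{lem:symbol}
There is an automorphism $\Phi_\varepsilon$ of $R$, preserving initial forms for all weights in $\sigma$, such that $\Phi_\varepsilon(\alpha_\varepsilon)$ has ramification divisor $f=0$ and vector $(1,-1,c)$.
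\end{lemma}
\begin{proof}
If some exponent is infinite, we take the identity. Otherwise, a weight $w\in\sigma$ satisfies $sw_3\ge w_1+w_2$, so
$$n\,w(M_i)\ge(n-i)pw_1+iqw_2\ge n|w|.$$
Equality throughout would put $w$ on three walls. So Lemma~\ref{lem:normal} provides $\Phi_\varepsilon$ taking $f_\varepsilon$ to a unit times $f$. The vector is that of $(xy,x^{1-c}yz)$, which is $(1,-1,c)$.

We check that $\alpha_\varepsilon$ is unramified along the prime factors of $xg$ which do not divide $f_\varepsilon$. Suppose $s$ is finite. The residue along $x=0$ is $(-z^s)^{-c}$, an $n$-th power. Along $g=0$ we need $F_\varepsilon/x^c$ to be an $n$-th power. This follows from \eqref{eq:power} if $p,q$ are finite. If only one is finite, it equals $x^{p-c}$ or $z^{sq}/x^{q+c}$, and if neither is, then $g\mid f$. Now suppose $s=\infty$. The residue along $x=0$ is $y^{-c-q}$ if $q$ is finite, and that along $y=0$ is $x^{c-p}$ if $p$ is finite. Both are trivial.

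Finally, each $\be_i\times(1,-1,c)$ has order $n$, so every coordinate plane in $f=0$ is ramified. Any other component is ramified by Lemma~\ref{lem:smooth}.
\end{proof}

\begin{lemma}\label{lem:distinct}
If $p,q,s$ are finite, then the $n$ classes $\Phi_\varepsilon(\alpha_\varepsilon)$ are distinct.
\end{lemma}
\begin{proof}
The residue of $\Phi_\varepsilon(\alpha_\varepsilon)$ along $D$ is $\Phi_\varepsilon(g)=-\Phi_\varepsilon(F_\varepsilon/z)$. Suppose the classes for $\varepsilon$ and $\varepsilon'$ agree. Then
$$H=\Phi_\varepsilon(F_\varepsilon/z)\big/\Phi_{\varepsilon'}(F_{\varepsilon'}/z)$$
restricts to an $n$-th power $h^n$ on $D^\circ$. We follow $h$ around the cycle of curves $C_w$.

On the wall of $z^r$ we have $n\,w(\theta)=qw_2-pw_1$, which changes sign at an interior ray $w'$. We may assume that $w'$ belongs to the fan of $Y$. At every other ray in a wall, the initial form of $F_\varepsilon$ is $x^p$, $y^q$ or $x^p+y^q$, independently of $\varepsilon$. Between two adjacent rays of the fan it is a fixed monomial. It follows that $H$ is a unit at each node, and hence so is $h$. Moreover, $H=1$ on $C_w$ for $w\ne w'$. So $h$ is constant on the chain formed by these curves, and takes the same value at the two nodes of $C_{w'}$.

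On $C_{w'}$ we have $xy=z^s$. By \eqref{eq:power}, the restriction of $h$ is a constant multiple of $(1+\varepsilon\theta)/(1+\varepsilon'\theta)$. The function $\theta$ has a zero at one node and a pole at the other. Thus $\varepsilon=\varepsilon'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By Proposition~\ref{prop:kernel} and the two lemmas, the $\Phi_\varepsilon(\alpha_\varepsilon)$ are all the classes of period $n$ with ramification divisor $D$ and vector $(1,-1,c)$. By the criterion \eqref{eq:age}, they are terminal unless $s=\infty$ and $\gcd(c,n)>1$.

It remains to reduce to $\varepsilon=1$ when the exponents are finite. Consider the finite group of diagonal matrices fixing the independent monomials $x^p/xyz$, $y^q/xyz$ and $z^r/xyz$. The identity
$$\theta^n=(z^r/xyz)^q\,(y^q/xyz)\,(x^p/xyz)^{-1}$$
shows that $\theta$ defines a character of order exactly $n$ on this group. An element with $\theta\mapsto\varepsilon\theta$ carries $\alpha_1$ to $\alpha_\varepsilon$.
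\end{proof}

\section{Cohen--Macaulay terminal orders}

We now prove Theorem~\ref{thm:orders}. A symbol of degree $n$ and period $n$ is a division algebra, so the task is to find the order. In case~(1) of Theorem~\ref{thm:main}, it is the deformed symbol of \cite[Section~6]{CI26} if $s$ is finite, and the symbol $(x,y)_\zeta$ over $R$ if $s=\infty$.

Consider case~(2) of Theorem~\ref{thm:list}, and take $0\le c<n$. Put $d=n/\gcd(c,n)$, which divides $s$ if $s$ is finite. We will construct a family of orders over $R'=k[x,y,z,t,\tau]$. Over this ring we put
$$g=xy-t^d,\qquad f=zg+\tau^nF,$$
where $F$ is the polynomial $F_1$ of Section~\ref{sec:symbols} with $z,s$ replaced by $t,d$. The original polynomials are recovered by setting $\tau=1$ and $t=z^{s/d}$. Let $Q=(g,f/x^c)_\zeta$, with generators $P,W$.

\begin{proposition}\label{prop:family}
There is a projective $R'$-order $A'$ in $Q$ with discriminant $f^{n(n-1)}$. Away from $xgf=0$, it is generated by $P$ and $W$.
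\end{proposition}
\begin{proof}
The ring $S=R'[P]$ is the hypersurface $xy=t^d+P^n$. The right side has $d$ prime factors, which are permuted cyclically by the automorphism $\rho\colon P\mapsto\zeta P$. Thus $\dv x=\sum_{j\in\bZ/d}E_j$ with $E_j=\rho^jE_0$. Define
\begin{equation}\label{eq:balanced}
Z_i=\sum_j\Bigl(\Bigl\lfloor\frac{(i-j)c}n\Bigr\rfloor-\Bigl\lfloor\frac{-jc}n\Bigr\rfloor\Bigr)E_j,\qquad L_i=S(-Z_i).
\end{equation}
This is well defined since $n\mid dc$. We have $Z_i+\rho^iZ_{i'}=Z_{i+i'}$ and $Z_n=c\dv x$. The coefficients of $Z_i$ differ by at most one. So $L_i$ is isomorphic to an ideal $xS+bS$ with $b\mid t^d+P^n$. Such an ideal is the cokernel of a $2\times2$ matrix factorisation, so $L_i$ is maximal Cohen--Macaulay.

As in Lemma~\ref{lem:symbol}, we can write $f/x^c=\psi^n$ in the field of fractions of $R'/(g)=S/(P)$. Here $\psi=0$ if $p=q=\infty$. Let $B\subset Q$ be the subalgebra generated by $S$ and all the elements
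$$P^{-1}(lW-\phi),\qquad l\in L_1,\quad\phi\in R',\quad\phi\equiv l\psi\pmod P.$$

We compute $B$ at a prime $\fp\subset R'$ of height at most two. The singular locus of $S$ lies over $x=y=t=0$, so $L_1$ has a generator $l$ over the semilocal ring $S_\fp$. Put $\tilde W=lW$. Then $\tilde W^i$ generates $L_iW^i$ at $\fp$, and $\tilde W^n$ is a unit times $f$. Since $\rho$ is trivial modulo $P$, we have $\tilde W^n\equiv(l\psi)^n$. As $R'/(g)$ is normal, $l\psi$ lifts to some $\phi\in R'_\fp$.

Put $V=P^{-1}(\tilde W-\phi)$. Every other generator of $B$ lies in $S_\fp+S_\fp V$. Direct calculation gives
$$VP-\zeta PV=(\zeta-1)\phi,\qquad V^i=P^{-i}\prod_{j=0}^{i-1}(\zeta^{-j}\tilde W-\phi).$$
In particular, $V^n=\pm(\tilde W^n-\phi^n)/g\in R'_\fp$. Hence $B_\fp=\bigoplus_{i<n}S_\fp V^i$. This is a deformed symbol in the sense of \cite{CI26}.

It follows that $B$ lies in the finite reflexive module $\bigoplus_{i<n}P^{-n}L_iW^i$. Its reflexive hull $A'$ is thus an order, and $A'_\fp=B_\fp$ at the primes above. Filter $A'$ by degree in $W$:
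$$A'_i=A'\cap\bigoplus_{j\le i}\operatorname{Frac}(S)\,W^j,\qquad0\le i<n.$$
Each $A'_i$ is reflexive, and $A'_0=S$. The quotient $A'_i/A'_{i-1}$ embeds in $P^{-i}L_i$, with equality at all primes of height at most two. Suppose inductively that $A'_{i-1}$ is maximal Cohen--Macaulay. By the depth lemma, the quotient has depth at least two at every prime of height at least three. It therefore equals $P^{-i}L_i$, and $A'_i$ is maximal Cohen--Macaulay. Thus $A'$ is projective.

Finally, up to a unit, the basis $P^j\tilde W^i$ has discriminant $(gf)^{n(n-1)}$. The change of basis to $P^jV^i$ has determinant $g^{-n(n-1)/2}$ up to a unit. This gives the stated discriminant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
In case~(2) of Theorem~\ref{thm:list}, the base change $A=A'\otimes_{R'}R$ is a free order in the required symbol, with discriminant $f^{n(n-1)}$. Along a divisor of ramification index $e$, the discriminant of a maximal order of degree $n$ vanishes to order $n^2(1-1/e)$. Hence $A$ is maximal in codimension one. Being reflexive, it is maximal \cite[Theorem~1.5]{AG}.

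There remains the case where $\Gamma$ contains a reflection. After permuting coordinates we have $p=q=\infty$ and $f=zg$, where $g=xy-z^s$. By Proposition~\ref{prop:kernel}, the class is determined by $v$. So if $s=\infty$, it is a symbol in two Laurent monomials. If $s$ is finite, it is
$$(g/z^s,\ z^{v_1}x^{-v_3}).$$
In both cases $\alpha$ is a monomial symbol in $x,z,g$. The completion of $K$ along any component of $D$ embeds in an iterated Laurent series field on a basis of the monomials in $x,z,g$, and there $\alpha$ still has period $n$. So the algebra remains a division algebra over this completion, and its valuation ring is the unique maximal order along that component.

Let $P,W$ be the generators of the symbol. If $s=\infty$, consider the Laurent monomials in $P,W,x,y,z$ whose $n$-th powers lie in $R$. They span a free order, which is Azumaya off $D$ and is the valuation ring along each component of $D$. It is therefore maximal.

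If $s$ is finite, let $S$ be the normalisation of $R$ in $K(P)$. The divisor $x=0$ splits into $n$ primes of $S$, and we define $Z_i$ by \eqref{eq:balanced} with $c=v_3$ and $d=n$. Let $L_i$ consist of those $l\in K(P)$ for which $\dv l\ge Z_i$ over $x=0$ and $l^nz^{iv_1}$ is regular along every other prime divisor. Then $\bigoplus_{i<n}L_iW^i$ is a reflexive order. In codimension one it is Azumaya off $D$ and is the valuation ring along $D$, so it is maximal.

To see that it is free, consider $\tilde S=R[z^{1/n},g^{1/n}]$. This is the hypersurface $xy=(z^{1/n})^{ns}+(g^{1/n})^n$, and it also has exactly $n$ primes over $x=0$. The module $L_i$ is a direct summand of $z^{-iv_1/n}\tilde S(-Z_i)$, which is maximal Cohen--Macaulay by the argument in Proposition~\ref{prop:family}.
\end{proof}

\begin{remark}
The family $A'$ explains the role of $\Gamma$. Its fibre at $t=\tau=0$ is a maximal order in $(xy,x^{1-c}yz)_\zeta$, again by the discriminant. It is thus spanned by the monomials whose $n$-th powers lie in $k[x,y,z]$. These powers are exactly the $\Gamma$-invariant monomials. So the orders in case~(2) of Theorem~\ref{thm:list} are flat deformations of cocycle twists of the quotient singularities $\frac1n(1,-1,c)$.
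\end{remark}

\section{The periods 2, 3 and 5}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Theorem~\ref{thm:lc} applies to the completion of $Z$ at any closed point, with the boundary pulled back from $Z$. All the surfaces listed there give log canonical pairs; for $T_{p,q,r}$ this was shown in Section~\ref{sec:cusps}. This proves the first statement.

Now let $\ell\in\{2,3,5\}$, and let $D\subset\mathbb A^3$ be the surface $x^2+y^3+z^{12}=0$. The weight $(6,4,1)$ shows that $(\mathbb A^3,D)$ is not log canonical. The quotient of $D-0$ by $\mathbb G_m$ is an elliptic curve $C$, which is also the exceptional curve of this weighted blowup of $D$.

A point of order $\ell$ on $C$ gives a function which is not an $\ell$-th power, but whose divisor is divisible by $\ell$. Its pullback to $D$ has the same two properties, also after completing at the origin. By exactness of the Gersten complex \cite{BO}, there is a class of period $\ell$ which, near the origin, ramifies only along $D$ and has this residue.

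The curve $x^2+y^3=0$ has log canonical threshold $\frac56>1-\frac1\ell$. By inversion of adjunction \cite[Theorem~5.50]{KM}, the pair with boundary $(1-\frac1\ell)D+\{z=0\}$ is purely log terminal near the origin. So every divisor $\nu$ centred at the origin has $\delta(\nu)>\nu(z)\ge1$. Elsewhere $D$ is smooth, so $\delta(\nu)>1$ for the other exceptional divisors too. The class is therefore terminal near the origin.
\end{proof}

\begin{thebibliography}{LMPZ26}

\bibitem[AG60]{AG} M.~Auslander and O.~Goldman, \emph{Maximal orders}, Trans. Amer. Math. Soc. \textbf{97} (1960), 1--24.

\bibitem[AGV85]{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser, 1985.

\bibitem[BO74]{BO} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 181--201.

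\bibitem[C+17]{11authors} D.~Chan, K.~Chan, L.~de Thanhoffer de V\"olcsey, C.~Ingalls, K.~Jabbusch, S.~Kov\'acs, R.~Kulkarni, B.~Lerner, B.~Nanayakkara, S.~Okawa and M.~Van den Bergh, \emph{The minimal model program for b-log canonical divisors and applications}, arXiv:1707.00834.

\bibitem[\v Ces19]{Ces} K.~\v Cesnavi\v cius, \emph{Purity for the Brauer group}, Duke Math. J. \textbf{168} (2019), 1461--1486.

\bibitem[CI05]{CI05} D.~Chan and C.~Ingalls, \emph{The minimal model program for orders over surfaces}, Invent. Math. \textbf{161} (2005), 427--452.

\bibitem[CI21]{CI21} D.~Chan and C.~Ingalls, \emph{The minimal model program for arithmetic surfaces enriched by a Brauer class}, arXiv:2108.03105.

\bibitem[CI26]{CI26} D.~Chan and C.~Ingalls, \emph{Some terminal orders on 3-folds}, arXiv:2607.02950.

\bibitem[II86]{II} M.-N. Ishida and N.~Iwashita, \emph{Canonical cyclic quotient singularities of dimension three}, in Complex analytic singularities, Adv. Stud. Pure Math. \textbf{8}, 135--151.

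\bibitem[Kat86]{Kato} K.~Kato, \emph{A Hasse principle for two dimensional global fields}, J. Reine Angew. Math. \textbf{366} (1986), 142--183.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LMPZ26]{LMPZ} S.~Lapointe, M.~Matviichuk, B.~Pym and B.~Zupancic, \emph{Weighted blowups and 3d Poisson desingularizations}, arXiv:2604.16698.

\bibitem[Mor85]{Mori} S.~Mori, \emph{On 3-dimensional terminal singularities}, Nagoya Math. J. \textbf{98} (1985), 43--66.

\bibitem[MS82]{MeS} A.~S. Merkurjev and A.~A. Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 1011--1046.

\bibitem[MS84]{MoS} D.~R. Morrison and G.~Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. \textbf{90} (1984), 15--20.

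\bibitem[Whi64]{White} G.~K. White, \emph{Lattice tetrahedra}, Canad. J. Math. \textbf{16} (1964), 389--396.

\end{thebibliography}

\end{document}
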